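\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\Ed}{E^{\mathrm{sec}}}
\newcommand{\Et}{E^{\mathrm{tan}}}

\begin{document}

\title{Colliding points and identifiability of perfect tensor formats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauenstein, Oeding, Ottaviani, and Sommese conjectured that a general complex tensor has a unique shortest decomposition only in the formats $(2,b,b)$, $(3,4,5)$, and $(2,2,2,3)$. We prove this for all formats $(3,b,c)$ and $(2,2,b,c)$, the two families that contain the sporadic cases. The proof compares the divisors contracted by a birational map with the multidegree of a determinant. This also yields a linear algebra test for non-identifiability in any order, which we apply to further infinite families.
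\end{abstract}
\maketitle

\section{Introduction}

A decomposition of a tensor writes it as a sum of tensors of rank one. A general tensor can have finitely many shortest decompositions only if the number of parameters matches the dimension of the tensor space. Formats with this numerical property are called \emph{perfect}, and those in which the shortest decomposition is unique are called \emph{identifiable}.

The formats $(2,b,b)$ are identifiable by the normal form of matrix pencils. Guided by monodromy computations, Hauenstein, Oeding, Ottaviani, and Sommese proved that $(3,4,5)$ and $(2,2,2,3)$ are identifiable, and conjectured that there are no others \cite[Thms.~1.1, 1.2, Conj.~1.3]{HOOS}. The conjecture is known when the expected rank is at most the largest side \cite{BCO}, \cite[Thm.~2.1]{HOOS}, and was checked numerically in small formats. We know of no other infinite family treated in the literature. The symmetric analogue was settled in \cite{GM}, and some partially symmetric families in \cite{CM}. Below the generic rank, uniqueness was reduced to questions on dimensions of secant varieties in \cite{MM}.

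Our main result, Theorem~\ref{thm:main}, proves the conjecture for every format $(3,b,c)$ and $(2,2,b,c)$. We do not prove the conjecture for all formats.

Section~\ref{sec:defs} defines a rank condition called the collision property. Section~\ref{sec:test} turns it into a test for non-identifiability. Section~\ref{sec:clusters} verifies it for infinite families of every order by degenerating to clusters of points. Section~\ref{sec:boxes} verifies it for the two main families using bundles on an elliptic curve. The classification is completed in Section~\ref{sec:class}.

\subsection{Perfect formats and collisions}\label{sec:defs}

Let $V=V_1\ot\cdots\ot V_k$ over $\bC$, with $k\ge3$ and $n_j=\dim V_j\ge2$. Let $X=\prod_j\bP(V_j)\subset\bP(V)$ be the Segre variety, and put
\[
N=\dim V,\qquad n=\dim X,\qquad d=n+1,\qquad r=N/d.
\]
We write $T_x\subset V$ for the affine tangent space at $x\in X$. It has dimension $d$.

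\begin{defn}
The format $(n_1,\dots,n_k)$ is \emph{perfect} if $r$ is an integer. It is \emph{identifiable} if a general tensor in $V$ has exactly one shortest decomposition, up to reordering.
\end{defn}

By a dimension count, an identifiable format is perfect and has generic rank $r$. All formats below are assumed to be perfect.

For a tangent vector $v$ of $X$ at $x$, let $T_{x,v}$ be spanned by $T_x$ and the derivatives along $v$ of local sections of the bundle of affine tangent spaces. Thus $T_{x,v}/T_x$ is the image of $\mathrm{II}(v,\cdot)$, where $\mathrm{II}$ is the second fundamental form, and $\dim T_{x,v}\le 2d-1$.

\begin{defn}
A format with $r\ge2$ has the \emph{collision property} if, for general $x,v,x_3,\dots,x_r$,
\[
\dim\,(T_{x,v}+T_{x_3}+\cdots+T_{x_r})=N-1.
\]
\end{defn}

This is the largest possible value. By semicontinuity, it suffices to find a limit of such sums that contains a hyperplane.

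\section{A test for non-identifiability}\label{sec:test}

In this section, we show that identifiability and the collision property force a certain determinant to have many factors.

\begin{defn}
The \emph{Terracini determinant} $\Delta(x_1,\dots,x_r)$ is the determinant of the map $T_{x_1}\oplus\cdots\oplus T_{x_r}\to V$.
\end{defn}

On a line in the $j$th factor of $X$, the bundle of affine tangent spaces is $\cO^{n_j}\oplus\cO(-1)^{d-n_j}$. Hence $\Delta$ is a polynomial of multidegree
\[
(d-n_1,\dots,d-n_k)
\]
in each point $x_i$. It is invariant up to sign under permutations of the points. It is also invariant under $\prod_j\mathrm{SL}(V_j)$. If $\Delta\neq0$, the same holds for each irreducible factor, because this group is connected and has no nontrivial characters.

\begin{example}\label{ex:345}
For $(3,4,5)$ we have $r=6$ and $d=10$. Let $\gamma_i\in\bC^5$ be the last component of $x_i$. Any five tangent spaces in format $(3,4,4)$ are dependent \cite{AOP}, so $G=\det(\gamma_2,\dots,\gamma_6)$ divides $\Delta$. As a function of $x_6$, it vanishes at $x_2,\dots,x_5$ but not at $x_1$. Its five conjugates under permutations of $x_1,\dots,x_5$ account for the entire degree $d-5$ of $\Delta$ in $\gamma_6$.
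\end{example}

We use the following result of Ciliberto and Russo \cite[Thm.~4.2, Cor.~4.5]{CR}; see also \cite{Me}. If the format is identifiable and $x_1,\dots,x_{r-1}$ are general, then the linear projection
\[
\tau\colon X\dashrightarrow\bP(V/S)=\bP^n,\qquad S=T_{x_1}+\cdots+T_{x_{r-1}},
\]
is birational. The next proof uses the classical device of comparing the divisors contracted by a birational map and by its inverse.

\begin{prop}[Existence of an asymmetric factor]\label{prop:factor}
Suppose that a format with $r\ge3$ is identifiable and has the collision property. Then $\Delta$ has an irreducible factor $G$ which, as a function of $x_r$, has different multiplicities at $x_1$ and $x_2$.
\end{prop}

\begin{proof}
We have $\Delta\ne0$ by Terracini's lemma. Work over the function field $K$ of $X^{r-1}$, so that $x_1,\dots,x_{r-1}$ and $\tau$ are defined over $K$. Regard $\Delta$ as a function of $x_r$.

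Let $E_1$ be the exceptional divisor of the blow-up of $X$ at $x_1$. The forms defining $\tau$ are singular at $x_1$, and their quadratic terms give the map $v\mapsto\mathrm{II}(v,v)\bmod S$. The image of its differential at $v$ is $(T_{x_1,v}+S)/S$. By the collision property, this has dimension $(N-1)-(N-d)=n$ for general $v$. Hence $\tau$ maps $E_1$ onto a hypersurface $H_1\subset\bP^n$ defined over $K$. Since $\tau$ is birational, $E_1$ and $H_1$ define the same valuation of the function field. In the same way, $x_2$ gives $E_2$ and $H_2$. The two valuations differ, so $H_1\ne H_2$.

Choose a rational function $\varphi$ on $\bP^n$, defined over $K$, with divisor $a_1H_1-a_2H_2$ and $a_1,a_2>0$. Let $P$ be a prime divisor of $X$ not contained in $\{\Delta=0\}$. At its general point $x$, the map $T_x\to V/S$ is bijective, so $\tau$ is a local isomorphism there. Thus $P$ defines the same valuation as some hypersurface in $\bP^n$. This hypersurface is neither $H_1$ nor $H_2$, since their valuations are centered at points of $X$. So $\varphi\circ\tau$ has order zero along $P$.

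By Gauss's lemma, $\varphi\circ\tau$ is an element of $K$ times a product of integer powers of irreducible factors of $\Delta$. Its orders along $E_1$ and $E_2$ are $a_1$ and $-a_2$. These differ, so some factor has different multiplicities at $x_1$ and $x_2$.
\end{proof}

The stabilizer of $G$ in the symmetric group on $x_1,\dots,x_{r-1}$ preserves the nonconstant function $i\mapsto\operatorname{mult}_{x_i}G$. Hence $G$ has at least $r-1$ nonproportional conjugates, and all of them divide $\Delta$. If $(e_1,\dots,e_k)\ne0$ is the multidegree of $G$ in $x_r$, then
\begin{equation}\label{eq:deg}
(r-1)\,e_j\le d-n_j\qquad\text{for all }j.
\end{equation}
This proves the following.

\begin{theorem}[Test for non-identifiability]\label{thm:test}
A format with the collision property and with $r>d+1-\min_j n_j$ is not identifiable.
\end{theorem}

\section{Clusters}\label{sec:clusters}

To verify the collision property, we let several points come together in all but two of their components. Related degenerations and pencil constructions appear in \cite{Sch,St}.

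\begin{notation}
Single out two factors $B$ and $C$, of dimensions $b$ and $c$. Write $V=W\ot B\ot C$ and $X=Z\times\bP(B)\times\bP(C)$ with $Z\subset\bP(W)$. Put $w=\dim W$ and $m=\dim Z$, so that $d=m+b+c-1$. We write $T_z\subset W$ for the affine tangent space of $Z$ at $z$.
\end{notation}

\subsection{Limits of tangent spaces}

Let $z,u\in W$ span a line contained in $Z$. Let $\beta_1,\dots,\beta_\ell$ and $\gamma_1,\dots,\gamma_\ell$ be bases of subspaces $B_0\subset B$ and $C_0\subset C$. We abbreviate $\beta\ot\gamma$ to $\beta\gamma$.

\begin{defn}
For an $\ell$-dimensional subspace $E\subset B_0\ot C_0$, the corresponding \emph{cluster} of size $\ell$ is
\[
\Sigma(E)=z\ot(B_0\ot C+B\ot C_0)+u\ot B_0\ot C_0+T_z\ot E.
\]
We use two choices of $E$, the second for $\ell\ge2$:
\[
\Ed=\langle\beta_1\gamma_1,\dots,\beta_\ell\gamma_\ell\rangle,\qquad
\Et=\langle\beta_1\gamma_1,\ \beta_1\gamma_2+\beta_2\gamma_1,\ \beta_3\gamma_3,\dots,\beta_\ell\gamma_\ell\rangle.
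\]
\end{defn}

A cluster has dimension $(\ell b+\ell c-\ell^2)+\ell^2+(m-1)\ell=\ell d$.

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}
\item $\Sigma(\Ed)$ is a limit of sums $T_{x_1}+\cdots+T_{x_\ell}$ in which the $Z$-components of the points lie on the line $\langle z,u\rangle$.
\item A hyperplane of $\Sigma(\Et)$ lies in a limit of sums $T_{x,v}+T_{x_3}+\cdots+T_{x_\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take distinct numbers $\theta_i$, and put $z_i=z+\epsilon\theta_iu$ and $x_i=z_i\ot\beta_i\gamma_i$. For $i\ne j$, the sum contains $z_i\ot\beta_i\gamma_j$ and $z_j\ot\beta_i\gamma_j$, hence $u\ot\beta_i\gamma_j$. As $\epsilon\to0$, the space $T_{x_i}$ tends to the tangent space at $z\ot\beta_i\gamma_i$. These vectors and spaces span $\Sigma(\Ed)$.

(2) Let $x$ and $v$ be the position and velocity at $\theta=0$ of
\[
(z+\theta\epsilon u)\ot(\beta_1+\theta\beta_2)\ot(\gamma_1+\theta\gamma_2).
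\]
For $y\in T_z$, $\beta\in B$, and $\gamma\in C$, differentiation shows that $T_{x,v}$ contains
\[
y\ot(\beta_1\gamma_2+\beta_2\gamma_1)+O(\epsilon),\qquad
z\ot\beta\gamma_2+\epsilon\,u\ot\beta\gamma_1,\qquad
z\ot\beta_2\gamma+\epsilon\,u\ot\beta_1\gamma.
\]
Subtracting the last two with $\beta=\beta_2$ and $\gamma=\gamma_2$ gives $u\ot(\beta_2\gamma_1-\beta_1\gamma_2)$. For $\ell=2$, the limit of $T_{x,v}$ together with the single vector $u\ot\beta_2\gamma_2$ therefore spans $\Sigma(\Et)$. For $\ell>2$, first take this limit. Then add $x_3,\dots,x_\ell$ as in (1), with $\theta_i\ne0$. The argument of (1) gives the remaining vectors $u\ot\beta_i\gamma_j$.
\end{proof}

\subsection{Layers}

Let $z_\lambda$ run over the basis of $W$ formed by products of basis vectors. Write $\mu\sim\lambda$ if the two products differ in exactly one factor. Then $\langle z_\lambda,z_\mu\rangle$ is a line in $Z$, and $T_{z_\lambda}$ is spanned by $z_\lambda$ and the $z_\mu$ with $\mu\sim\lambda$. Fix a permutation $\lambda\mapsto\lambda^+$ with $\lambda^+\sim\lambda$, and denote its inverse by $\lambda\mapsto\lambda^-$. One choice is to shift the first index cyclically.

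\begin{prop}\label{prop:layers}
Suppose that positive integers $\ell_\lambda$, not all equal to $1$, satisfy
\[
\ell_\lambda+\ell_{\lambda^-}\le\min(b,c),\qquad
(b-\ell_\lambda)(c-\ell_\lambda)=\ell_{\lambda^-}^2+\sum_{\mu\sim\lambda,\ \mu\ne\lambda^-}\ell_\mu
\]
for all $\lambda$. Then $V$ is a direct sum of clusters $\Sigma(\Ed)$ of sizes $\ell_\lambda$, and the format has the collision property.
\end{prop}

\begin{proof}
For each $\lambda$, take a cluster of size $\ell_\lambda$ with $z=z_\lambda$, $u=z_{\lambda^+}$, and general vectors $\beta_i,\gamma_i$. Call its subspaces $B_\lambda,C_\lambda,E_\lambda$. We allow each $E_\lambda$ to be $\Ed$ or $\Et$.

Each cluster is the direct sum of its intersections with the layers $z_\lambda\ot B\ot C$. Layer $\lambda$ receives the pieces
\[
B_\lambda\ot C+B\ot C_\lambda,\qquad B_{\lambda^-}\ot C_{\lambda^-},\qquad E_\mu\quad(\mu\sim\lambda,\ \mu\ne\lambda^-).
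\]
The quotient by the first piece is $(B/B_\lambda)\ot(C/C_\lambda)$. The second piece injects into this quotient by the assumed inequality.

The remaining pieces are spanned by general points and general tangent lines of $\bP(B)\times\bP(C)$, chosen independently of the first two pieces. In characteristic zero, such points and lines impose independent conditions on a linear system as long as its dimension allows. By the assumed equality, the pieces form a direct sum decomposition of the layer.

Hence the clusters decompose $V$, and $\sum\ell_\lambda=r$. Taking $\Et$ for exactly one cluster and applying Lemma~\ref{lem:limit} gives the collision property.
\end{proof}

\begin{theorem}[Families of every order]\label{thm:families}
Suppose that two sides $b,c$ of a format are at most $d/2$, that $bc/d$ is an integer greater than $1$, and that $r>d+1-\min_jn_j$. Then the format is not identifiable.
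\end{theorem}

\begin{proof}
Take $\ell_\lambda=\ell=bc/d$ for all $\lambda$. Then $2\ell\le\min(b,c)$, and the equality in Proposition~\ref{prop:layers} reads $bc=\ell d$. Apply Theorem~\ref{thm:test}.
\end{proof}

\begin{example}
Fix any $Z$ with $w\ge5$. Let $b\ge4$ be even and let $c=b+m-1$. Then $d=2c$ and $r=wb/2$. The format is not identifiable as soon as $(w-4)b>4m-6$.
\end{example}

\section{Boxes}\label{sec:boxes}

We now turn to the two main families. Thus $Z$ is $\bP^2$ or the quadric $\bP^1\times\bP^1$, and
\[
w\in\{3,4\},\qquad b\le c,\qquad d=b+c+1,\qquad r=wbc/d.
\]
We cut $V$ into boxes by the splitting method of \cite{AOP}, and fill each box using an elliptic curve in $Z$.

\subsection{Bundles on an elliptic curve}

Let $D$ be a complex elliptic curve. We use the following standard facts, which go back to \cite{At}. Semistable bundles of every rank and degree exist. Semistability is open in families and is preserved by duals and tensor products. A semistable bundle of positive slope has $h^0$ equal to its degree, and it is globally generated if its slope exceeds $1$. A general degree-zero twist of a semistable bundle of slope at most $0$ has no sections.

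\begin{lemma}\label{lem:gen}
Let $\cG$ be semistable of positive slope, and let $\cK\subset\cG$ have smaller rank. For general $P\in\operatorname{Pic}^0(D)$, some section of $\cG\ot P$ is not a section of $\cK\ot P$.
\end{lemma}

\begin{proof}
Let $\cK^+$ be the part of the Harder--Narasimhan filtration of $\cK$ with positive slopes. Then
\[
h^0(\cK\ot P)=\deg\cK^+\le\frac{\operatorname{rk}\cK}{\operatorname{rk}\cG}\deg\cG<h^0(\cG\ot P).\qedhere
\]
\end{proof}

To \emph{modify} $\cO^\rho$ at $p\in D$ along a subspace $U\subset\bC^\rho$ means to allow simple poles at $p$ with residues in $U$. This raises the degree by $\dim U$.

\begin{lemma}\label{lem:ss}
The following modifications of $\cO^\rho$, at general points and along general subspaces, are semistable:
\begin{enumerate}
\item along $\delta$ subspaces of dimension one, if $\delta\ge\rho$;
\item along four subspaces of dimension two and $\delta-8$ of dimension one, if $\rho\ge5$ and $\delta>2\rho$.
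\end{enumerate}
\end{lemma}

\begin{proof}
The bundles that contain a given bundle with a given finite colength form an irreducible Quot scheme. Its general member is a modification at distinct points along one-dimensional subspaces. By openness, it suffices in each case to find one semistable member of a suitable such scheme.

(1) Let $\cA$ be semistable of rank $\rho$ and degree $\delta$. If $\delta=\rho$, take it to be a sum of line bundles of degree one. Sections generate $\cA$ at the generic point, so there is an injection $\cO^\rho\to\cA$.

(2) Let $\cA$ be as before. Its slope now exceeds $2$. Fix $p_1\in D$. For $i=2,3,4$ in turn, choose $p_i$ general. By Lemma~\ref{lem:gen}, there is a section $f_i$ of $\cA(-p_{i-1}-p_i)$ that is generically independent of those already chosen.

The bundles $\cA(-p_1)$, $\cA(-p_4)$, and $\cA$ are globally generated. We can therefore complete to generically independent sections $f_1,\dots,f_\rho$ with $f_1(p_1)=0$ and $f_5(p_4)=0$. They define an injection $\cO^\rho\to\cA$. Since $f_i$ and $f_{i+1}$ vanish at $p_i$, the bundle $\cA$ contains the modification of $\cO^\rho$ along $\langle f_i,f_{i+1}\rangle$ at $p_i$ for $i=1,\dots,4$. A general further modification of colength $\delta-8$ is thus semistable. By openness, the four subspaces may be taken general.
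\end{proof}

\subsection{Filling a box}

Since $r$ divides $wbc$, we can write
\begin{equation}\label{eq:fact}
r=\sigma st,\qquad \sigma\mid w,\qquad b=sb',\qquad c=tc'.
\end{equation}
Then $\sigma d=wb'c'$. A \emph{box} is a space $W\ot B'\ot C'$ with $\dim B'=b'$ and $\dim C'=c'$. It contains three kinds of \emph{objects}:
\begin{itemize}
\item \emph{$B$-fibers} $z\ot B'\ot\gamma$, of dimension $b'$;
\item \emph{$C$-fibers} $z\ot\beta\ot C'$, of dimension $c'$;
\item tangent spaces of $Z\times\bP(B')\times\bP(C')$ at $z\ot\beta\gamma$, of dimension $b'+c'+1$.
\end{itemize}
Here $z\in Z$ is called the \emph{base point} of the object. A tangent space contains the $B$-fiber and the $C$-fiber through its point of tangency.

\begin{defn}
A \emph{standard configuration} consists of $\sigma$ tangent spaces, $\sigma(s-1)$ $B$-fibers, and $\sigma(t-1)$ $C$-fibers.

A \emph{coincidence} requires one of its $C$-fibers $z\ot\beta\ot C'$ to have the same base point as one other object. If that object is a $B$-fiber $z\ot B'\ot\gamma$, or a tangent space with this $B$-fiber, we also add the vector $u\ot\beta\gamma$ to the configuration, where $u\in T_z$.

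The coincidence is \emph{admissible} if the other object is a $B$-fiber, or if $\sigma=4$, $b'\ge5$, and $\sigma t>2b'$.
\end{defn}

The dimensions of the objects in a standard configuration add up to $\sigma d$, the dimension of the box.

\begin{prop}\label{prop:box}
A general standard configuration spans the box. So does a general one with a single admissible coincidence. If $Z$ is the quadric, then $u$ may be taken along either ruling.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.}
Suppose that the base points of two objects approach each other in the direction $u$. The limit of the span contains the added vector, as in Lemma~\ref{lem:limit}. By semicontinuity, we may therefore replace a single coincidence by $\sigma$ disjoint coincidences of the same kind, with general directions $u$. There are enough objects for this, since the second admissibility condition gives $t\ge3$.

The claim on rulings follows from the claim for general $u$. Indeed, when a vector is added, the two objects share $z\ot\beta\gamma$. So the objects alone span a hyperplane, and only one direction in $T_z/\langle z\rangle$ fails to complete it. Hence one ruling works for general configurations. The symmetry exchanging the rulings shows that both do.

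It remains to treat a general configuration with $0$ or $\sigma$ coincidences. Let $\kappa$ be the codimension of its span. We show that $\sigma$ divides $\kappa$ and that $\kappa<\sigma$.

\smallskip
\emph{Step 2: $\sigma$ divides $\kappa$.}
We use the fixed point lemma of Koll\'ar and Szab\'o \cite[Prop.~A.2]{RY}. It says that if a finite abelian group fixes a smooth point of an irreducible variety, then it has a fixed point on every projective variety receiving an equivariant rational map from it. A similar divisibility of generic ranks appears in \cite{IQS}.

Let $\Gamma\subset\mathrm{PGL}(W)$ be the abelian group of order $\sigma^2$ generated by the cyclic shift and the diagonal matrix of successive roots of unity. These act on $\bC^3$ if $\sigma=3$, on the first $\bC^2$ if $\sigma=2$, and on each $\bC^2$ separately if $\sigma=4$. For $\sigma=1$ there is nothing to prove.

Treat each coincident pair, with its direction $u$, as one item, and each remaining object as one item. The items fall into unordered $\sigma$-tuples of the same kind. Thus the configurations are parametrized by a product of $\sigma$th symmetric powers of smooth irreducible varieties.

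Take an item whose base point is a coordinate point and whose direction, if it has one, is a coordinate direction. Its $\Gamma$-orbit consists of $\sigma$ distinct items. These orbits give a smooth fixed point of the parameter space.

The span defines an equivariant rational map to the Grassmannian of subspaces of codimension $\kappa$. So some subspace of codimension $\kappa$ is $\Gamma$-invariant. The matrices above generate an algebra isomorphic to the $\sigma\times\sigma$ matrices, and all its modules have dimension divisible by $\sigma$. Hence $\sigma\mid\kappa$.

\smallskip
\emph{Step 3: $\kappa<\sigma$.}
Choose the base points on an elliptic curve $D$, general subject to the coincidences. Choose all vectors $\beta,\gamma$ general. We will embed $D$ in $Z$ below.

Modify $B'\ot\cO$ along $\beta$ at the base point of every $C$-fiber, including those of the tangent spaces. This gives a bundle $\cA$ of degree $\sigma t$. The $B$-fibers similarly give a modification $\cB$ of $C'\ot\cO$ of degree $\sigma s$.

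From here on we assume $r\ge c$, which is the only case in which the proposition is asserted and used.\footnote{The hypothesis $r\ge c$ is in force throughout Sections 4.2 and 4.3.} Then $\sigma t\ge b'$ and $\sigma s\ge c'$. By admissibility and Lemma~\ref{lem:ss}, both $\cA$ and $\cB$ are semistable.

For a line bundle $L$ of degree $w$, the bundle $\cG=\cA^*\ot\cB^*\ot L$ is semistable of degree
\[
wb'c'-\sigma tc'-\sigma sb'=\sigma(d-c-b)=\sigma.
\]
Hence $F=H^0(\cG)$ has dimension $\sigma$. It consists of the $L$-valued bilinear forms $f$ on $B'\times C'$ such that:
\begin{itemize}
\item $f(\beta,\cdot)$ vanishes at the base point of each $C$-fiber;
\item $f(\cdot,\gamma)$ vanishes at the base point of each $B$-fiber;
\item $f(\beta,\gamma)$ vanishes to order at least two wherever a $C$-fiber and a $B$-fiber share a base point.
\end{itemize}

Fix one of the tangent spaces, with data $(p,\beta,\gamma)$. The sheaf map $\cG\to L$ given by $f\mapsto f(\beta,\gamma)$ is nonzero. By Lemma~\ref{lem:gen}, for general $L$ there is $f\in F$ with $g=f(\beta,\gamma)\ne0$.

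If $Z=\bP^2$, embed $D$ by $L$. Then $W^*=H^0(L)$, and $g$ does not annihilate $T_p=W$.

If $Z$ is the quadric, choose a general splitting $L=L_1\ot L_2$ into bundles of degree two, and embed $D$ by $(L_1,L_2)$. Again $W^*=H^0(L)$. If $g$ annihilated $T_p$, its divisor would contain the member of $|L_1|$ through $p$. For fixed $g$ this allows only finitely many $L_1$, so it does not happen.

Take each direction $u$ tangent to $D$. Every linear form that annihilates the configuration satisfies the three conditions above, and so lies in $F$. The element $f\in F$ does not annihilate it. Thus this configuration has codimension less than $\sigma$, and so does a general one.
\end{proof}

\begin{example}
For $(3,14,20)$ we have $d=35$ and $r=24=3\cdot2\cdot4$. The box has format $(3,7,5)$. The bundle $\cA$ has rank $7$ and degree $12$, while $\cB$ has rank $5$ and degree $6$. So $\deg\cG=105-60-42=3$. The codimension $\kappa$ is at most $2$ and divisible by $3$.
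\end{example}

\subsection{Assembling the boxes}

For a factor of $V$ of dimension two, the determinant of the corresponding components of two points is called a \emph{bracket}.

We record one numerical fact. If $r>c$, then $2b<d<wb$. Therefore
\begin{equation}\label{eq:bd}
r>c\ \text{ and }\ b\mid d\quad\Longrightarrow\quad w=4,\quad c=2b-1,\quad r=4c/3.
\end{equation}

\begin{prop}\label{prop:collision}
If $r\ge c+2$, then the format has the collision property. If moreover $Z$ is the quadric, then no bracket in either factor of $Z$ divides $\Delta$.
\end{prop}

\begin{proof}
We will write $V$ as a direct sum of tangent spaces and clusters $\Sigma(\Ed)$, one of size at least two. By Lemma~\ref{lem:limit}(1), $\Delta$ is then nonzero at a configuration in which two $Z$-components lie on a line of $Z$. For the quadric, one bracket vanishes there. The second assertion follows, using the symmetries that permute the points and exchange the two factors.

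Suppose first that $c=b+1$. We apply Proposition~\ref{prop:layers}. For $Z=\bP^2$, we have $r=3b/2$, so $b$ is even and $b\ge6$. Take $\ell_\lambda=b/2$. For the quadric, $r=2b$ and $b\ge3$. Let $\lambda\mapsto\lambda^+$ go around the square of coordinate points, and let $\ell_\lambda$ alternate between $\lfloor b/2\rfloor$ and $\lceil b/2\rceil$. In both cases, each $\lambda$ has two neighbors, both of size $b-\ell_\lambda$. So the hypotheses hold.

Now let $c\ne b+1$, and choose a factorization \eqref{eq:fact}. Both $b'$ and $c'$ divide $d$. If $t=1$, then $c\mid d$, which forces $c=b+1$. Hence $t\ge2$.

If $s=1$, then \eqref{eq:bd} applies, and we use instead the factorization $\sigma=4$, $s=1$, $t=c/3$. Since $r\ge c+2$ and $c$ is odd, we have $c\ge9$. Hence $b'=b\ge5$ and $\sigma t=r>2b$, so all coincidences are admissible in this case.

Split $B=B_1\oplus\cdots\oplus B_s$ and $C=C_1\oplus\cdots\oplus C_t$ into equal blocks. Choose $\sigma$ points in each $Z\times\bP(B_i)\times\bP(C_j)$. The tangent space at such a point is the direct sum of a tangent space in box $(i,j)$, a $B$-fiber in each other box $(i',j)$, and a $C$-fiber in each other box $(i,j')$. Every box thus receives a standard configuration.

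Let $x_1$ be a point of box $(1,1)$. Let $x_2$ be a point of box $(2,2)$ if $s\ge2$, and of box $(1,2)$ if $s=1$. Give them the same base point $z$, and replace $T_{x_1}+T_{x_2}$ by the cluster $\Sigma(\Ed)$ of size two. This adds the vectors $u\ot\beta_1\gamma_2$ and $u\ot\beta_2\gamma_1$.

If $s\ge2$, this creates one coincidence with a $B$-fiber in each of the boxes $(1,2)$ and $(2,1)$, and no others. If $s=1$, it creates one coincidence in every box. All other data within each box are general. By Proposition~\ref{prop:box},
\begin{equation}\label{eq:sum}
V=\Sigma(E)\oplus T_{x_3}\oplus\cdots\oplus T_{x_r}\qquad\text{for }E=\Ed.
\end{equation}

It remains to replace $\Ed$ by $\Et$. Write $T_z=\langle z,u,y\rangle$. Then $\Sigma(E)$ is the direct sum of $y\ot E$ and a space independent of $E$. So \eqref{eq:sum} holds exactly when a certain nonzero linear form on $\Lambda^2(B_0\ot C_0)$ does not vanish on $\Lambda^2E$.

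As the bases of $B_0$ and $C_0$ vary, the lines $\Lambda^2\Et$ span $\Lambda^2(B_0\ot C_0)$. Indeed, changing the sign of $\beta_2$ shows that their span contains all $\beta_1\gamma_1\wedge\beta_1\gamma_2$ and all $\beta_1\gamma_1\wedge\beta_2\gamma_1$. These span the two summands $S^2B_0\ot\Lambda^2C_0$ and $\Lambda^2B_0\ot S^2C_0$. Hence \eqref{eq:sum} holds for some $\Et$, and Lemma~\ref{lem:limit}(2) gives the collision property.
\end{proof}

\section{Classification}\label{sec:class}

In the two main families, $r$ is too small for Theorem~\ref{thm:test} to apply directly. We instead list the possibilities for the factor in Proposition~\ref{prop:factor}.

\begin{theorem}[Classification]\label{thm:main}
Among the formats $(3,b,c)$ with $3\le b\le c$, only $(3,4,5)$ is identifiable. Among the formats $(2,2,b,c)$ with $2\le b\le c$, only $(2,2,2,3)$ is identifiable.
\end{theorem}

\begin{proof}
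These two formats are identifiable by \cite[Thms.~1.1, 1.2]{HOOS}. Conversely, consider an identifiable format in one of the families. We have $b<c$, since $2b+1$ does not divide $wb^2$.

\smallskip
\emph{Step 1: the cases $r\le c+1$.}
If $r<c$, a general tensor has a flattening of rank $\min(c,wb)>r$. So the generic rank is not $r$.

If $r=c$, a general tensor has $\binom{\delta}{r}$ shortest decompositions, where $\delta$ is the degree of $Z\times\bP^{b-1}$ \cite[Thm.~2.1(3)]{HOOS}. For $w=3$ we have $\delta=b(b+1)/2>2b-1=r$. For $w=4$ we have $\delta=b(b+1)>3b-1=r$. So the decomposition is not unique.

If $r=c+1$, then $b\,((w-1)c-1)=(c+1)^2$. For $w=3$, this implies that $2c-1$ divides $9$, which gives $(3,4,5)$. For $w=4$, it implies that $3c-1$ divides $16$, which gives $(2,2,2,3)$.

From now on assume $r\ge c+2$. For $(2,2,2,c)$ this would read $8c\ge(c+2)(c+3)$, which is false. So $b\ge3$, $c\ge4$, and $r\ge6$. Propositions~\ref{prop:collision} and~\ref{prop:factor} give a factor $G$ of $\Delta$, from which we derive a contradiction.

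\smallskip
\emph{Step 2: the symmetry of $G$.}
Let $H$ be the group of permutations of $x_1,\dots,x_r$ that fix $G$ up to a scalar. Let $H_i\subset H$ be the stabilizer of $i$. If $G$ depends on $x_i$, then so do its conjugates under permutations fixing $i$. Their product divides $\Delta$, so
\begin{equation}\label{eq:index}
[S_{r-1}:H_i]\le\max_j\,(d-n_j)\le b+c-1<2(r-1)\le\binom{r-1}{2}.
\end{equation}

The group $H_r$ preserves a nonempty proper subset of $\{1,\dots,r-1\}$, namely a level set of $i\mapsto\operatorname{mult}_{x_i}G$. By \eqref{eq:index}, this subset or its complement has one element. The index of $H_r$ is then a multiple of $r-1$, hence equal to $r-1$. After relabeling, $H_r$ is the full symmetric group on $\{2,\dots,r-1\}$.

Suppose that $G$ does not depend on $x_2$. Then it depends only on $x_1$ and $x_r$. An irreducible invariant of two points is a bracket in a factor of dimension two. This is excluded by Proposition~\ref{prop:collision}.

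So $G$ depends on $x_2$. By \eqref{eq:index}, the group $H_2$ does not preserve $\{1,r\}$. Thus some element of $H$ moves the set $\{2,\dots,r-1\}$. This set overlaps its image, so $H$ contains the symmetric group on their union. The union does not contain $1$, because $H_r$ fixes $1$. Hence $H$ is the symmetric group on $\{2,\dots,r\}$.

It follows that $G$ is symmetric or alternating in $x_2,\dots,x_r$. It has the same multidegree $(e_j)$ in each of these points, and $e_j\le1$ by \eqref{eq:deg} and \eqref{eq:index}. Let $(e_j')$ be its multidegree in $x_1$. If $e_j=0$, then $e_j'=0$, since a single vector has no nonconstant invariants.

\smallskip
\emph{Step 3: $G$ does not involve $B$ or $C$.}
Since $d-c=b+1<r-1$, inequality \eqref{eq:deg} gives $e_C=0$.

Suppose that $e_B=1$. The product of all $r$ conjugates of $G$ divides $\Delta$, so
\[
r-1+e_B'\le d-b=c+1.
\]
Hence $r=c+2$ and $e_B'=0$. The total degree of $G$ in vectors of $B$ is then $c+1$. By invariance under $\mathrm{SL}(B)$, it is divisible by $b$. So $b\mid d$, and \eqref{eq:bd} gives $c+2=4c/3$ with $c$ odd. This is impossible.

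\smallskip
\emph{Step 4: $G$ cannot involve only $Z$.}
Now $G$ depends only on the $Z$-components $z_1,\dots,z_r$, and it is multilinear in $r-1\ge5$ vectors from a space of dimension at most $4$. So it is not alternating, and must be symmetric.

If $Z=\bP^2$, then $G$ is an $\mathrm{SL}_3$-invariant in $S^{r-1}W^*\ot S^{e'}W^*$. There is no such nonzero invariant.

If $G$ involves just one factor $\bP^1$, the only invariant is the product of the brackets of $x_1$ with $x_2,\dots,x_r$. This is reducible.

Finally, suppose that $G$ involves both factors of $W=U\ot U'$. Let $q$ be the quadratic form defining $Z$, with bilinear form $(\cdot,\cdot)$. We have
\[
S^{r-1}W^*=\bigoplus_{2l+p=r-1}q^l\cdot(S^pU^*\ot S^pU'^*).
\]
Therefore $G$ is, up to a scalar, the full polarization of
\[
P(y)=q(y)^l\,(z_1,y)^p,\qquad 2l+p=r-1,
\]
evaluated at $z_2,\dots,z_r$. Irreducibility gives $l\ge1$.

The polynomial $P(y+\theta z_1)$ has degree $l\ge1$ in $\theta$. For general $z\in Z$, the polynomial $P(y+\theta z)$ has degree $l+p\ge2$ in $\theta$. Since $Z$ spans $W$, the first fact shows that $G$ does not vanish identically on $z_r=z_1$. The second shows the same for $z_r=z_i$ with $2\le i<r$.

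Thus $G$ has multiplicity zero at all of $x_1,\dots,x_{r-1}$. This contradicts the choice of $G$.
\end{proof}

\begin{remark}
The hypothesis $\dim Z=2$ is essential to Step 3 of Proposition~\ref{prop:box}. The elliptic curve accounts for all but $\dim Z-1$ of the conditions imposed by each tangent space. For a surface, the loss is at most $\sigma$, and one further condition together with divisibility removes it. For $\dim Z\ge3$ this count no longer suffices, and our results are limited to Theorems~\ref{thm:test} and~\ref{thm:families}.
\end{remark}

\end{document}
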